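\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\range}{\mathrm{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\title[Doubly exponential area differences]{Short proofs of doubly exponential area difference bounds for odd dissections of a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Monsky's theorem, the areas in a dissection of a square into an odd number $n$ of triangles are never all equal. Labb\'e, Rote and Ziegler proved that the smallest possible area difference lies between $2^{-2^{O(n)}}$ and $2^{-\Omega(\log^2 n)}$.

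We give short proofs of both bounds, in stronger form. For the lower bound, one determinant estimate replaces the gap theorem from semi-algebraic geometry. For the upper bound, the Thue--Morse construction is replaced by repeating a block of twelve triangles that squares the error. As a result, the smallest area difference is $2^{-2^{\Theta(n)}}$, for dissections as well as for triangulations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In 1967, Richman and Thomas \cite{RT} asked whether a square can be cut into an odd number of triangles of equal area. After a partial result of Thomas \cite{Tho}, Monsky \cite{Mon} proved that it cannot. The same question has since been answered for many other polygons, most recently by Krachun \cite{Kra} for all balanced ones.

These results leave open how unequal the areas have to be. The \emph{range} of a dissection $D$ into triangles of areas $\alpha_1,\dots,\alpha_n$ is
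\[
  \range(D):=\max_{i,j}|\alpha_i-\alpha_j|.
\]
For odd $n\ge3$, let $\Delta(n)$ be the infimum of the range over all dissections of the unit square into $n$ triangles. Schulze \cite{Sch} found a sequence of odd triangulations with range $O(1/n^3)$. The main theorem of Labb\'e, Rote and Ziegler \cite[Theorems 5.3 and 7.6]{LRZ} gives
\begin{equation}\label{eq:LRZ}
  2^{-O(9^n n^2)}\;\le\;\Delta(n)\;\le\;n^{-\log_2 n+O(1)} .
\end{equation}
We know of no later improvement or simplification of either bound. In this paper we prove that, for large odd $n$,
\begin{equation}\label{eq:main}
  n^{-O(n\,4^n)}\;\le\;\Delta(n)\;\le\;n^{-\Omega(2^{n/24})}. \tag{$*$}
\end{equation}
This implies \eqref{eq:LRZ}. It also shows that
\[
  \log\log\frac1{\Delta(n)}=\Theta(n).
\]

The lower bound holds for the same class of polygons as in \cite{LRZ} (Theorem~\ref{thm:lower}). The proof in \cite{LRZ} extends Monsky's theorem to constrained framed maps, encodes the problem in a quartic polynomial on a simplex, and quotes the gap theorem of Emiris, Mourrain and Tsigaridas \cite{EMT}. We keep the plan of combining Monsky's theorem with an arithmetic gap, but we take more from Monsky's argument: it yields a polynomial identity among the area errors. Once this identity is available, the gap follows from the fact that a nonzero integer determinant has absolute value at least~$1$. The only result that we quote is the textbook extension theorem for valuations, which Monsky's proof needs as well.

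The polynomial identity is a variant of known ones. Monsky \cite{Mon} obtained a relation for each fixed dissection, and Abrams and Pommersheim \cite{AP} showed that it can be chosen to persist when the nodes move. Gap bounds can also be derived from the arithmetic Nullstellensatz \cite{KPS}. Our direct argument borrows the dimension count behind Perron's theorem on algebraic dependence \cite{Per} and the idea of the determinant method \cite{BP}.

The upper bound in \cite{LRZ} comes from dissections in which the Thue--Morse sequence cancels about $\log_2 n$ terms of a power series. For triangulations, Schulze's bound remained the best one, although experiments and a heuristic in \cite[Sections 7.5 and 7.6]{LRZ} pointed to an exponential decrease. We cut off triangles of exactly the right area in a periodic pattern. The shape of the remaining quadrilateral then converges quadratically, as in Newton's method, and it suffices to check the cancellation of a single linear term. The result is a triangulation (Theorem~\ref{thm:upper}). Our moves $L_1$ and $M_{1,1}$ are the two steps of the computer search in \cite[Section~7.5]{LRZ}; we add an unbalanced move and find a cycle that squares the error.

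Section~\ref{sec:background} collects definitions and Monsky's parity argument. Section~\ref{sec:identity} derives the polynomial identity, and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:upper}, which can be read on its own, contains the construction.

\section{Background}\label{sec:background}

\subsection{Dissections}

\begin{definition}[Dissection, triangulation, nodes, sides, edges]
A \emph{dissection} of a simple polygon $P$ is a finite family of triangles with disjoint interiors and union $P$. It is a \emph{triangulation} if any two triangles that meet do so in a common corner or a common side. The \emph{nodes} are the corners of the triangles. A \emph{side} is a side of one of the triangles or of $P$. The nodes cut the sides into \emph{edges}.
\end{definition}

Each edge lies on exactly two sides, since it separates either two triangles, or one triangle and the exterior of~$P$.

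\begin{lemma}\label{lem:nodes}
In a dissection of $P$ into $n$ triangles, all corners of $P$ are nodes, and there are at most $n$ other nodes.
\end{lemma}

\begin{proof}
At any point other than its corners, a triangle occupies an angle that is a multiple of $\pi$. The angle of $P$ at one of its corners is not such a multiple, so that corner is a node. At every other node the angle of $P$ is $\pi$ or $2\pi$, so the triangle corners there contribute a positive multiple of $\pi$. The angles of all triangles add up to $n\pi$.
\end{proof}

\subsection{Monsky's coloring}

We use the coloring of \cite{Mon} in its projective form, cf.\ \cite{HS}. A nonzero vector with three entries from a field is \emph{red}, \emph{green} or \emph{blue} according as its first nonzero entry is in position one, two or three. Three vectors of three different colors form a triangular matrix with nonzero diagonal, so their determinant is nonzero.

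An integer point $(x,y)$ receives the color of $(x,y,1)$ modulo $2$. Thus it is red if $x$ is odd, green if $x$ is even and $y$ is odd, and blue otherwise. A segment is \emph{red-blue} if it has one red and one blue endpoint. The unit square has exactly one red-blue side, namely the bottom side.

\begin{lemma}[Monsky's parity argument]\label{lem:parity}
Color the nodes of a dissection of $P$ red, green and blue. Suppose that no side contains nodes of all three colors, and that no triangle has corners of all three colors. Then $P$ has an even number of red-blue sides.
\end{lemma}

\begin{proof}
A side contains an odd number of red-blue edges if and only if it is itself red-blue. Indeed, if it has no green node, we are counting color changes along the side. If it has a green node, then red or blue is missing, so neither the side nor any of its edges is red-blue. As each edge lies on two sides, the total number of red-blue sides is even. Each triangle accounts for $0$ or $2$ of them.
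\end{proof}

\subsection{Valuation rings}

A \emph{valuation ring} of a field $K$ is a subring $\cO$ that contains $z$ or $1/z$ for every $z\ne0$ in $K$. It has a unique maximal ideal $\fm$. Among finitely many elements of $K$, not all zero, there is always one whose quotients with the others, taken with this element as denominator, all lie in $\cO$.

\begin{theorem}[{Chevalley, see \cite[Theorem 10.2]{Mat}}]\label{thm:chevalley}
If $S$ is a subring of a field $K$ and $I$ is a proper ideal of $S$, then $K$ has a valuation ring $\cO$ with $S\subseteq\cO$ and $I\subseteq\fm$.
\end{theorem}

\section{Monsky's theorem as a polynomial identity}\label{sec:identity}

Let $P$ be a simple polygon with integer corners, integer area $E$, and an odd number of red-blue sides. Let $D$ be a dissection of $P$ into an odd number $n$ of triangles.

To each node $v$ we attach a vector $\mathbf v=(x_v,y_v,1)$. If $v$ is a corner of $P$, then $x_v,y_v$ are its integer coordinates. Otherwise they are indeterminates. By Lemma~\ref{lem:nodes}, we can take all indeterminates from a list $X_1,\dots,X_{2n}$.

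\begin{definition}[Error polynomials]\label{def:errors}
The \emph{error polynomials} $g_1,\dots,g_m\in\Z[X_1,\dots,X_{2n}]$ of $D$ are
\begin{enumerate}
\item[(i)] $n\det(\mathbf u,\mathbf v,\mathbf w)-2E$, for each triangle of $D$, with corners $u,v,w$ in counterclockwise order;
\item[(ii)] $\det(\mathbf u,\mathbf v,\mathbf w)$, for any three nodes $u,v,w$ on a common side.
\end{enumerate}
\end{definition}

They have degree at most $2$. Their number $m$ will play no role.

\begin{proposition}\label{prop:identity}
There is a polynomial $F$ with rational coefficients and no constant term such that $F(g_1,\dots,g_m)=1$ identically.
\end{proposition}

\begin{proof}
Let $I$ be the ideal generated by $2,g_1,\dots,g_m$ in the ring $S=\Z[g_1,\dots,g_m]$. Suppose that $I$ is proper, and apply Theorem~\ref{thm:chevalley} with $K=\Q(X_1,\dots,X_{2n})$. As $2\in\fm$, the odd number $n$ is a unit of $\cO$. Hence all determinants in (i) and (ii) lie in~$\fm$.

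For each node $v$, choose an entry $z_v\neq0$ of $\mathbf v$ such that $\mathbf v/z_v\in\cO^3$, taking $z_v=1$ at the corners of $P$. The reduction of $\mathbf v/z_v$ modulo $\fm$ is a nonzero vector over the field $\cO/\fm$, and we give $v$ its color. Since $\fm\cap\Z=2\Z$, the corners of $P$ keep their colors as integer points.

The last entry $1/z_v$ of $\mathbf v/z_v$ lies in $\cO$. Therefore the determinants in (i) and (ii) stay in $\fm$ when the vectors are rescaled, and they vanish after the reduction. So none of these triples of nodes has three different colors. By Lemma~\ref{lem:parity}, the number of red-blue sides of $P$ is even, contrary to our assumption.

Thus $1\in I$. This means that $1=2c+G(g_1,\dots,g_m)$ for an integer $c$ and an integer polynomial $G$ without constant term. Take $F=G/(1-2c)$.
\end{proof}

\section{Lower bound for the range of areas}\label{sec:lower}

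\subsection{An elementary gap theorem}

The identity $F(g_1,\dots,g_m)=1$ prevents the $g_i$ from being simultaneously close to zero; see \cite[Section~4.1]{GSS} for this condition in general. We know nothing about the degree or the coefficients of $F$, but this turns out not to matter.

Let $\|f\|$ be the sum of the absolute values of the coefficients of a polynomial $f$. Note that $\|fg\|\le\|f\|\,\|g\|$.

\begin{theorem}\label{thm:gap}
Let $k\ge1$, and let $g_1,\dots,g_m\in\Z[X_1,\dots,X_k]$ have degree at most $2$ and norm at most $H$. Suppose that $F(g_1,\dots,g_m)=1$ for a real polynomial $F$ without constant term. Then every point $p\in\R^k$ satisfies
\[
  \max_i|g_i(p)|\;\ge\;(H+2)^{-(2k+1)2^{k+1}}.
\]
\end{theorem}

The idea is that small values at $p$ would force certain linearly independent integer vectors too close to a subspace of lower dimension.

\begin{proof}
Put $\eps=\max_i|g_i(p)|$ and $\delta=\deg F$. The identity gives $\eps>0$, and we may assume $\eps\le1$. A \emph{product of length $j$} is a product of $j\ge0$ factors from $g_1,\dots,g_m$, with repetitions allowed. For real $q\ge0$, let $A_q$ be the real span of the products of length at most $q$. Its elements have degree at most $2q$, so $1\le\dim A_q\le(2q+1)^k$.

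Let $\lambda=2+1/k$. Then $\dim A_{\lambda^i}=O(\lambda^{ki})$ as $i\to\infty$, and $\lambda^k\le 2^k\sqrt e<2^{k+1}$. Hence there are arbitrarily large $r$ with
\begin{equation}\label{eq:doubling}
  \dim A_{\lambda r}\le 2^{k+1}\dim A_r .
\end{equation}
Fix such an $r>k\delta$, and put $q=\lambda r=2r+r/k$ and $h=\dim A_q$.

\smallskip
\emph{A basis of long products.}
Multiplying a product of length $j\le q-\delta$ by $1=F(g_1,\dots,g_m)$ expresses it as a linear combination of products of lengths $j+1,\dots,j+\delta$. By repeating this, we see that $A_q$ is spanned by the products whose length lies in $(q-\delta,q]$. Choose a basis $f_1,\dots,f_h$ among them.

\smallskip
\emph{Splitting the basis.}
Write each factor $g$ of $f_i$ as $(g-g(p))+g(p)$ and multiply out. Let $v_i$ be the sum of the terms with more than $2r$ factors of the form $g-g(p)$, and let $u_i=f_i-v_i$. Every term of $u_i$ has more than $q-\delta-2r=r/k-\delta$ factors of the form $g(p)$. Since $\|g-g(p)\|\le H+1$ and $|g(p)|\le\eps\le1$, we get
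\begin{equation}\label{eq:norms}
  \|v_i\|\le(H+2)^q,\qquad \|u_i\|\le(H+2)^q\,\eps^{r/k-\delta}.
\end{equation}
The span $V$ of the $v_i$ lies in $A_q$, and its elements vanish at $p$ to order greater than $2r$. A nonzero polynomial of degree at most $2r$ cannot do this. Hence $V\cap A_r=\{0\}$, and \eqref{eq:doubling} gives
\begin{equation}\label{eq:dimV}
  \dim V\le h-\dim A_r\le h-h/2^{k+1}.
\end{equation}

\smallskip
\emph{The determinant.}
Choose $h$ monomials whose coefficients in $f_1,\dots,f_h$ form a nonsingular matrix. Its determinant is a nonzero integer. Using $f_i=u_i+v_i$ in each row, expand it into $2^h$ determinants. By \eqref{eq:dimV}, each of these that is nonzero has at least $h/2^{k+1}$ rows of type $u_i$. A determinant is bounded by the product of the $\ell^1$-norms of its rows, so \eqref{eq:norms} yields
\[
  1\le 2^h\,(H+2)^{qh}\,\eps^{(r/k-\delta)\,h/2^{k+1}}.
\]
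Raising this to the power $k2^{k+1}/(hr)$, we obtain
\[
  1\le 2^{k2^{k+1}/r}\,(H+2)^{(2k+1)2^{k+1}}\,\eps^{1-k\delta/r}.
\]
Now let $r\to\infty$.
\end{proof}

\subsection{Application to dissections}

\begin{theorem}[Doubly exponential lower bound]\label{thm:lower}
Let $P$ be a simple polygon with integer area $E$, with corners in $\{-N,\dots,N\}^2$, and with an odd number of red-blue sides. Every dissection $D$ of $P$ into an odd number $n$ of triangles satisfies
\[
  \range(D)\;\ge\;\frac1{2n}\,\bigl(6nN^2+2E+2\bigr)^{-(4n+1)2^{2n+1}}.
\]
\end{theorem}

\begin{proof}
Each determinant in Definition~\ref{def:errors} has six terms of norm at most $N^2$, so the error polynomials have norm at most $H=6nN^2+2E$. Evaluate them at the actual coordinates of the nodes. Those of type (ii) vanish. Those of type (i) take the values $2n(\alpha_i-E/n)$, which are at most $2n\,\range(D)$ in absolute value because $E/n$ is the mean area. By Proposition~\ref{prop:identity}, Theorem~\ref{thm:gap} applies with $k=2n$, and it gives the claim.
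\end{proof}

For fixed $P$ this bound is $n^{-O(n4^n)}$. The unit square, with $N=E=1$, gives the left inequality in \eqref{eq:main}.

\section{Upper bound for the range of areas}\label{sec:upper}

We stretch the square to the rectangle $[0,1]\times[0,n]$, so that the desired triangle area is $1$. We cut off triangular \emph{pieces} of integer area from the top, and subdivide them at the end.

\subsection{Two moves}

Let $c=(0,0)$ and $d=(1,0)$. The part that has not yet been cut lies below a \emph{roof}. This is a broken line $bad$, where $b$ is on the vertical line through $c$, and $a$ has abscissa $x\in(0,1]$. Let $s$ be the signed area of the triangle $abd$, counted positive when $a$ is above the line $bd$. We call $(s,x)$ the \emph{state} of the roof. Initially $b=(0,n)$ and $a=(1,n)$, and the state is $(n/2,1)$.

For positive integers $i,j$ we define two ways of lowering the roof; see Figure~\ref{fig:moves}. For the moment we work in the infinite vertical strip and ignore the bottom side $cd$.

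\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\fill[blue!15] (0,3)--(2,2.2)--(0,1.9)--cycle;
\draw[gray] (0,3.2)--(0,0)--(3,0)--(3,3.2);
\draw[thick] (0,3)--(2,2.2)--(3,0);
\draw[thick] (0,3)--(0,1.9)--(2,2.2);
\node[left] at (0,3) {$b$};
\node[left] at (0,1.9) {$b'$};
\node[above right] at (2,2.2) {$a$};
\node[left] at (0,0) {$c$};
\node[right] at (3,0) {$d$};
\node at (0.6,2.37) {$i$};
\node at (1.5,-0.45) {$L_i$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\fill[blue!15] (0,2.4)--(2,2.8)--(3,0)--(1.6,1.5)--cycle;
\draw[gray] (0,3.2)--(0,0)--(3,0)--(3,3.2);
\draw[dashed] (0,2.4)--(3,0);
\draw[thick] (0,2.4)--(2,2.8)--(3,0)--(1.6,1.5)--cycle;
\draw[thick] (2,2.8)--(1.6,1.5);
\node[left] at (0,2.4) {$b$};
\node[above] at (2,2.8) {$a$};
\node at (1.88,1.58) {$a'$};
\node[left] at (0,0) {$c$};
\node[right] at (3,0) {$d$};
\node at (1.2,2.22) {$i$};
\node at (2.28,1.25) {$j$};
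\node at (1.5,-0.45) {$M_{i,j}$};
\end{scope}
\end{tikzpicture}
\caption{The two moves, drawn schematically. The shaded pieces are labeled with their areas.}
\label{fig:moves}
\end{figure}

\begin{definition}[The moves $L_i$ and $M_{i,j}$]
The move $L_i$ replaces $b$ by the point $b'$ at distance $2i/x$ straight below it. The move $M_{i,j}$ replaces $a$ by
\[
  a'=a+\frac js\,(b-a)+\frac is\,(d-a).
\]
It is \emph{allowed} if $s>0$ and the abscissa of $a'$ lies in $(0,1)$. The move $L_i$ is always allowed.
\end{definition}

The move $L_i$ cuts off the piece $abb'$ of area $i$. It lowers the line $bd$ at abscissa $x$ by $2i(1-x)/x$, so its effect on the state is
\begin{equation}\label{eq:L}
  s'=s+i\,\frac{1-x}{x},\qquad x'=x.
\end{equation}
In an allowed move $M_{i,j}$, the point $a'$ lies inside the angle $bad$, and hence below the roof. The move cuts off the pieces $aba'$ and $aa'd$, which lie on opposite sides of $aa'$ and have areas $i$ and $j$. The new abscissa is $x+(i-(i+j)x)/s$, so the new state is
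\begin{equation}\label{eq:M}
  s'=s-i-j,\qquad x'=\frac i{i+j}+\Bigl(x-\frac i{i+j}\Bigr)\frac{s'}s .
\end{equation}

\subsection{A cycle that squares the error}

A \emph{round} consists of the five moves
\[
  L_2,\quad M_{1,1},\quad L_3,\quad M_{2,1},\quad L_2,
\]
in this order. It cuts off total area $12$.

\begin{lemma}\label{lem:round}
There is a constant $K\ge1$ with the following property. If the distance $\rho$ of the state from $(1,\frac23)$ is sufficiently small, then all moves of a round are allowed, and the distance after the round is at most $K\rho^2$.
\end{lemma}

\begin{proof}
After the first move we have $s=2+\eta$ for some $\eta=O(\rho)$. By \eqref{eq:L} and \eqref{eq:M}, the state develops as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & s & x\\ \hline
\text{after } L_2 & 2+\eta & \frac23+O(\rho)\\
\text{after } M_{1,1} & \eta & \frac12+\frac{\eta}{12}+O(\rho^2)\\
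\text{after } L_3 & 3+O(\rho^2) & \frac12+O(\rho)\\
\text{after } M_{2,1} & O(\rho^2) & \frac23+O(\rho^2)\\
\text{after } L_2 & 1+O(\rho^2) & \frac23+O(\rho^2)
\end{array}
\]
In the second line we used $x'=\frac12+(\frac16+O(\rho))\frac{\eta}{2+\eta}$. The cancellation occurs in the third line. The function $3(1-x)/x$ has value $3$ and derivative $-12$ at $x=\frac12$, so $L_3$ adds $3-\eta+O(\rho^2)$ to $s=\eta$. In the fourth line, $s'/s=O(\rho^2)$. The table also shows that both $M$-moves are allowed when $\rho$ is small.
\end{proof}

\subsection{A family of triangulations with doubly exponentially small range}

\begin{theorem}[Doubly exponential upper bound]\label{thm:upper}
There is a constant $C$ such that, for every sufficiently large odd $n$, the unit square has a triangulation $D_n$ with $n$ triangles and
\[
  \range(D_n)\le\Bigl(\frac Cn\Bigr)^{2^t},\qquad\text{where } t=\Bigl\lfloor\frac{n-5}{24}\Bigr\rfloor .
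\]
\end{theorem}

\begin{proof}
From the initial state $(n/2,1)$, apply $M_{i,j}$ with $j=\lfloor n/6\rfloor$ and $i+j=(n-1)/2$. This gives $s=\frac12$ and $x=1-2j/n=\frac23+O(1/n)$. One move $L_1$ then brings the state within distance $O(1/n)$ of $(1,\frac23)$. So far we have cut off area $(n+1)/2$.

Next perform $t$ rounds, and let $\rho_\nu$ be the distance of the state from $(1,\frac23)$ after $\nu$ of them. We have $K\rho_0\le C/n$ for a constant $C$. For large $n$, Lemma~\ref{lem:round} applies inductively to every round: the distances do not increase, and $K\rho_{\nu+1}\le(K\rho_\nu)^2$. Thus the last roof has
\[
  s=1+\eta,\qquad |\eta|\le (C/n)^{2^t}<1 .
\]

The signed area between this roof and the bottom side is the integer $\ell=(n-1)/2-12t\ge2$. It is the sum of the signed areas of $abd$ and $bcd$, which are therefore $1+\eta$ and $\ell-1-\eta$. Both are positive. So the last roof stays above the bottom side, and so do all earlier ones. The rectangle is now dissected into the pieces cut off by the moves and two final pieces, $abd$ and $bcd$. The pieces meet side to side, because each roof segment inside the rectangle is a full side of the piece above it and of the piece below it.

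We keep $abd$ as one triangle, and we divide $bcd$ into $\ell-1$ triangles of area $1-\eta/(\ell-1)$ by segments starting at $d$. Every other piece has integer area, and we divide it into triangles of area $1$, as follows.
\begin{itemize}
\item The piece of area $2$ from a move $M_{2,1}$ in a round shares a side with the piece of area $2$ from the following move $L_2$. Halve both at the midpoint of this side.
\item Any remaining piece of area greater than $1$ comes from the initial move or from an $L$-move, so it has a side on the boundary of the rectangle. Divide that side evenly and join the division points to the opposite corner.
\end{itemize}
The result is a triangulation with $(n+1)/2+12t+\ell=n$ triangles, whose areas all differ from $1$ by at most $|\eta|$. After compressing the rectangle to the unit square, the range is at most $2|\eta|/n\le(C/n)^{2^t}$.
\end{proof}

Since $2^t\ge 2^{n/24}/3$, this proves the right inequality in \eqref{eq:main}. What remains open is the rate of linear growth of $\log_2\log_2(1/\Delta(n))$, which by \eqref{eq:main} lies between $n/24$ and $2n+O(\log n)$ for large odd~$n$.

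\end{document}
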